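\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\title{On a short proof of the Fyodorov--Khoruzhenko formulas for moments of spectral determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fyodorov and Khoruzhenko expressed the Haar averages of
${\det}^{\pm m}[(AU+C)(BU+D)^*]$ over the unitary group as $m$-fold
integrals. We prove both formulas, in their original generality, from
Gaussian integrals and the invariance of the Haar measure. The proof
uses no characters, no Selberg-type integrals and no Howe duality,
and no normalization constant has to be computed.
\end{abstract}

\section{Introduction}\label{sec1}

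Moments of characteristic polynomials of random matrices occur in
number theory \cite{KS}, in quantum chaos \cite{AS} and in quantum
chromodynamics \cite{SV}. For non-Hermitian matrices they also carry
information about the density of complex eigenvalues. With this
application in view, Fyodorov and Khoruzhenko \cite{FK1} studied the
matrices $AU$, where $A$ is fixed and $U$ is Haar distributed on
$U(n)$. Their main theorem converts the average of
$|\det(zI-AU)|^{\pm 2m}$ into an integral over $m$ real variables in
which $A$ enters only through the characteristic polynomial of $AA^*$.

The proof in \cite{FK1} rests on the theory of Schur functions. It
uses the two Cauchy identities, the orthogonality of characters and
the dimension formulas, and then evaluates two integrals of Selberg
type, one of them a case of the Kaneko--Kadell integral
\cite{Ka,Kad}. In \cite{FK2} the same authors shortened the treatment
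of negative moments by means of truncated unitary matrices, still
within character theory. Extensions to other ensembles
\cite{FR,SS} use zonal polynomials and hypergeometric functions of
matrix argument; see \cite{F2} for a survey. A second route, also
taken in \cite{FK2}, starts from Zirnbauer's color-flavor
transformation \cite{Z1}, which in turn comes from Howe duality and
coherent states \cite{Z2}. A third route to the positive moments is
implicit in work on the Cauchy--Lorentz ensemble \cite{Ki,WWKK}, where
the superbosonization formula of \cite{LSZ} is applied.

Here we give a proof that needs none of this theory. The only fact
about integration over $U(n)$ that does any work is that the Haar
integral of a holomorphic function is unchanged by translations from
$GL_n(\C)$. The rest is Gaussian integration, over anticommuting
variables for the positive moments and over commuting ones for the
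negative moments.

\section{Statement of main result and discussion}\label{sec2}

Fix positive integers $m$ and $n$, and write
$\Delta(t)=\prod_{1\le i<j\le m}(t_i-t_j)$. The theorem involves the
probability measures
\begin{align}
d\mu_n(t)&=\frac1{c_n}\,\Delta^2(t)\prod_{j=1}^m(1+t_j)^{-n-2m}\,dt_j
 &&\text{on }[0,\infty)^m,\label{mu}\\
d\nu_n(t)&=\frac1{k_n}\,\Delta^2(t)\prod_{j=1}^m(1-t_j)^{n-2m}\,dt_j
 &&\text{on }[0,1]^m,\quad n\ge 2m.\label{nu}
\end{align}
The normalization constants $c_n$ and $k_n$ are given in closed form
in \cite{FK1}, but we shall use only that the total mass is one. We
write $dU$ for the Haar probability measure on $U(n)$.

\begin{Thm}[Fyodorov and Khoruzhenko \cite{FK1}]\label{thm1}
The following hold for complex $n\times n$ matrices $A,B,C,D$.

(i) Without further assumptions,
\begin{equation}\label{p}
\int_{U(n)}{\det}^m[(AU+C)(BU+D)^*]\,dU
=\int\prod_{j=1}^m\det(CD^*+t_jAB^*)\;d\mu_n(t).
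\end{equation}

(ii) When $2m\le n$, $AA^*<CC^*$ and $BB^*<DD^*$,
\begin{equation}\label{n}
\int_{U(n)}\frac{dU}{{\det}^m[(AU+C)(BU+D)^*]}
=\int\frac{d\nu_n(t)}{\prod_{j=1}^m\det(CD^*-t_jAB^*)}.
\end{equation}
\end{Thm}

The moments of $|\det(zI-AU)|^2$ correspond to $B=A$ and $C=D=-zI$.

Section \ref{sec3} contains the auxiliary integrals and Section
\ref{sec4} the proof. We take for granted only the Gaussian
integrals, the Wishart density and the Jacobian $\Delta^2$ for
diagonalizing a Hermitian matrix. Each is stated where it is first
used.

The auxiliary statements are not new. Lemma \ref{inv} is Weyl's
unitarian trick, and Lemma \ref{jac} is the classical description of
the Jacobi ensemble, see \cite[Ch.~3]{F1}. Proposition \ref{bos} is
the bosonization formula, which goes back to \cite{KwS} and is the
purely fermionic case of the theorem in \cite{LSZ}. Proposition
\ref{swap} is the substance of the bosonic color-flavor
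transformation in the form given in \cite[Sect.~2]{FK2}. Its use
together with a corner of $U$ is due to that paper, where it is
obtained from Schur function expansions. The closest precedent for
our proof of (i) is \cite[Sect.~3.2]{WWKK}. A special case of the
superintegral found there amounts to (\ref{pX}) below with diagonal
$X$, read from right to left.

What we add is the observation that both propositions follow from
Lemma \ref{inv} in a few lines, and that each then gives one half of
Theorem \ref{thm1} by a single Gaussian computation. The measures
$\mu_n$ and $\nu_n$ arise as eigenvalue distributions, so that no
integral against them is ever evaluated.

\section{Auxiliary integrals}\label{sec3}

\noindent{\bf Invariance of the Haar integral.}\hspace{1ex}
Throughout, $U^*=U^{-1}$ is regarded as the restriction to $U(n)$ of
a holomorphic function on $GL_n(\C)$.

\begin{Lemma}\label{inv}
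If $F$ is holomorphic on $GL_n(\C)$ and $g\in GL_n(\C)$, then
\[
\int F(gU)\,dU=\int F(Ug)\,dU=\int F(U)\,dU .
\]
\end{Lemma}

\emph{Proof.} Write $g=e^{iH}$ with $H\in\C^{n\times n}$. The first
two integrals are entire functions of $H$, and they equal the third
when $H$ is Hermitian. The Hermitian matrices are a real form of
$\C^{n\times n}$, so equality holds for all $H$. \hfill$\Box$

\begin{Prop}\label{swap}
For $n\times n$ matrices $p,q$ put
$\Phi(p,q)=\int e^{\tr(pU+U^*q)}\,dU$. Then
\[
\Phi(p,q)=\Phi(pq,I)=\Phi(qp,I).
\]
\end{Prop}

\emph{Proof.} By continuity we may take $q$ invertible. Apply Lemma
\ref{inv} to $F(M)=e^{\tr(pM+M^{-1}q)}$, noting that
$F(qU)=e^{\tr(pqU+U^*)}$ and $F(Uq)=e^{\tr(qpU+U^*)}$. \hfill$\Box$

\medskip

\noindent{\bf Gaussian and Wishart matrices.}\hspace{1ex}
A random matrix is called Gaussian if its entries are independent
with density $\pi^{-1}e^{-|z|^2}$. Angle brackets denote averages and
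$\|\cdot\|$ is the operator norm. For an $n\times m$ Gaussian matrix
$\varphi$ we have
\begin{equation}\label{gauss}
\big\langle e^{\tr(P\varphi+\varphi^*Q)}\big\rangle=e^{\tr PQ},
\qquad
\big\langle e^{\tr(\varphi^*X\varphi T)}\big\rangle
=\prod_{j=1}^m\frac1{\det(I-t_jX)} .
\end{equation}
Here $P$ and $Q$ are arbitrary, $\|X\|<1$, and $T$ is Hermitian with
eigenvalues $t_1,\dots,t_m\in[0,1]$. The second formula is the usual
Gaussian integral for each column of $\varphi$, once $T$ has been
diagonalized.

Let $\mathcal W_k$, $k\ge m$, be the Wishart distribution, that is,
the law of $GG^*$ for an $m\times k$ Gaussian matrix $G$. Its density
on the $m\times m$ matrices $W>0$ is proportional to
${\det}^{k-m}W\,e^{-\tr W}$, see \cite[Ch.~3]{F1}. By (\ref{gauss}),
\begin{equation}\label{lap}
\big\langle e^{-\tr WN}\big\rangle={\det}^{-m}(I_m+N)
\qquad\text{for }W\sim\mathcal W_m,\ \|N\|<1 .
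\end{equation}

\begin{Lemma}\label{jac}
(a) If $W\sim\mathcal W_m$ and $W'\sim\mathcal W_{n+m}$ are
independent, then the unordered eigenvalues of $W'^{-1}W$ have law
$\mu_n$.

(b) If $2m\le n$ and $Z$ is the top left $m\times m$ block of a Haar
matrix $U\in U(n)$, then the unordered eigenvalues of $Z^*Z$ have law
$\nu_n$.
\end{Lemma}

\emph{Proof.} Take independent $W\sim\mathcal W_m$ and
$W'\sim\mathcal W_k$, and put $S=W+W'$ and $T=S^{-1/2}WS^{-1/2}$.
Since $dW\,dW'={\det}^mS\;dS\,dT$, the joint density of $S>0$ and
$0<T<I$ is proportional to
${\det}^kS\,e^{-\tr S}\cdot{\det}^{k-m}(I-T)$. Diagonalizing $T$
contributes the Jacobian $\Delta^2$, so the eigenvalues $u_j$ of $T$
have density proportional to $\Delta^2(u)\prod_j(1-u_j)^{k-m}$.

For (a) take $k=n+m$. The eigenvalues of $W'^{-1}W$ are
$t_j=u_j/(1-u_j)$, and this substitution gives (\ref{mu}).

For (b) take $k=n-m$. The first $m$ columns of $U$ are distributed as
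$G(G^*G)^{-1/2}$ with $G$ an $n\times m$ Gaussian matrix. Splitting
$G$ into its first $m$ and last $n-m$ rows shows that $Z^*Z$ is
distributed as $T$, which gives (\ref{nu}). \hfill$\Box$

\medskip

\noindent{\bf Anticommuting variables.}\hspace{1ex}
Let $\chi$ be an $n\times m$ matrix and $\eta$ an $m\times n$ matrix
whose $2nm$ entries are the generators of an exterior algebra. The
Berezin integral $\int d\chi\,d\eta$ extracts the coefficient of the
product of all generators. Its sign is chosen so that
\begin{equation}\label{ber}
\int d\chi\,d\eta\;
\exp\Big(-\sum_{r,s,i,j}\eta_{ri}\,K_{ri,sj}\,\chi_{js}\Big)=\det K
\end{equation}
for every complex $nm\times nm$ matrix $K$, see e.g.\ \cite{CSS}.

For a complex $n\times n$ matrix $X$, the entries of $X\chi\eta$ and
$\eta X\chi$ commute with each other and are nilpotent, so they may
be substituted into any power series identity. Moving one generator
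past the remaining $2k-1$ gives
$\tr(X\chi\eta)^k=-\tr(\eta X\chi)^k$. Expanding $\log\det$ in
traces, we obtain
\begin{equation}\label{flip}
\det(I_n+X\chi\eta)={\det}^{-1}(I_m+\eta X\chi).
\end{equation}

\begin{Prop}\label{bos}
There is a constant $\kappa=\kappa(m,n)$ such that, for every
polynomial $f$ in the entries of an $n\times n$ matrix,
\[
\int d\chi\,d\eta\;f(\chi\eta)=\kappa\int\frac{f(U)}{{\det}^mU}\,dU .
\]
\end{Prop}

\emph{Proof.} The substitution $\chi\to U\chi$ preserves degrees and
multiplies the product of all generators by ${\det}^mU$, one factor
for each column of $\chi$. Hence $f(\chi\eta)$ and
$f(U\chi\eta)/{\det}^mU$ have the same Berezin integral. Averaging
over $U$, we may replace $f$ on the left-hand side by the polynomial
\[
h(M)=\int\frac{f(UM)}{{\det}^mU}\,dU .
\]
Lemma \ref{inv} with $F=f/{\det}^m$ gives $h(M)=h(I)\,{\det}^mM$ for
invertible $M$, and therefore identically. The claim follows with
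$\kappa=\int d\chi\,d\eta\,{\det}^m(\chi\eta)$. \hfill$\Box$

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Both sides of (\ref{p}) are polynomials in the entries of
$A,C,B^*,D^*$, so in (i) we may assume that $B$, $C$ and $D$ are
invertible. In (ii), $C$ and $D$ are invertible by hypothesis. Put
\[
a=C^{-1}A,\qquad b=(D^{-1}B)^*,\qquad X=ab .
\]
Then
\begin{align*}
\det[(AU+C)(BU+D)^*]&=\det(CD^*)\,\det(I+aU)\det(I+U^*b),\\
\det(CD^*\pm tAB^*)&=\det(CD^*)\,\det(I\pm tX),
\end{align*}
and the powers of $\det(CD^*)$ cancel from (\ref{p}) and (\ref{n}).

\medskip

\noindent{\bf Positive moments.}\hspace{1ex}
By Lemma \ref{inv} we may replace $U$ by $bU$ in the average of
${\det}^m(I+aU)\,{\det}^m(I+U^{-1}b)$. Since
$\det(I+U^{-1})=\det(I+U)/\det U$, it remains to prove that for every
$X$
\begin{equation}\label{pX}
J(X):=\int\frac{{\det}^m(I+XU)\,{\det}^m(I+U)}{{\det}^mU}\,dU
=\int\prod_{j=1}^m\det(I+t_jX)\;d\mu_n(t).
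\end{equation}
Let $W,W'\sim\mathcal W_m$ be independent, and let $t_1,\dots,t_m$ be
the eigenvalues of $W'^{-1}W$. Using in turn Proposition \ref{bos}
with (\ref{flip}), then (\ref{lap}), then (\ref{ber}), we find
\begin{align*}
\kappa J(X)
&=\int d\chi\,d\eta\;{\det}^{-m}(I_m+\eta X\chi)\,{\det}^{-m}(I_m+\eta\chi)\\
&=\Big\langle\int d\chi\,d\eta\;e^{-\tr(W\eta X\chi)-\tr(W'\eta\chi)}\Big\rangle\\
&=\big\langle\det(W^{T}\otimes X+W'^{\,T}\otimes I_n)\big\rangle
=\Big\langle{\det}^nW'\,\prod_{j=1}^m\det(I+t_jX)\Big\rangle .
\end{align*}
All the averages here are of polynomials in the entries of $W$ and
$W'$, so they converge.

Now $J(0)=\int{\det}^m(I+U^*)\,dU=1$, because the non-constant terms
vanish on averaging over $U\to e^{i\theta}U$. Thus
$\kappa=\langle{\det}^nW'\rangle>0$. The weight ${\det}^nW'/\kappa$
changes the law of $W'$ from $\mathcal W_m$ to $\mathcal W_{n+m}$, and
(\ref{pX}) follows from Lemma \ref{jac}(a).

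\medskip

\noindent{\bf Negative moments.}\hspace{1ex}
The hypotheses say that $\|a\|<1$ and $\|b\|<1$. After the change
$U\to-U$, we have to prove that
\begin{equation}\label{nX}
R:=\int\frac{dU}{{\det}^m(I-aU)\,{\det}^m(I-U^*b)}
=\int\frac{d\nu_n(t)}{\prod_{j=1}^m\det(I-t_jX)} .
\end{equation}
Let $\varphi$ and $\psi$ be independent $n\times m$ Gaussian
matrices. Writing each of the two determinants by means of
(\ref{gauss}) with $T=I_m$ gives
\begin{equation}\label{e1}
R=\int\big\langle e^{\tr(\varphi^*aU\varphi)+\tr(\psi^*U^*b\psi)}\big\rangle\,dU
=\big\langle\Phi(\varphi\varphi^*a,\;b\psi\psi^*)\big\rangle .
\end{equation}
Append $n-m$ zero columns to $\varphi$ and $\psi$. This makes them
square and leaves $\varphi\varphi^*$ and $\psi\psi^*$ unchanged. By
Proposition \ref{swap},
\[
\Phi(\varphi\varphi^*a,\,b\psi\psi^*)
=\Phi(\varphi\varphi^*X\psi\psi^*,\,I)
=\Phi(\varphi^*X\psi\psi^*\varphi,\,I)
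=\Phi(\varphi^*X\psi,\,\psi^*\varphi).
\]
The last two arguments vanish outside the top left $m\times m$ block,
so the last integral involves only the corresponding block $Z$ of
$U$. We drop the zero columns again and average by (\ref{gauss}),
first over $\psi$ and then over $\varphi$:
\begin{equation}\label{e2}
R=\int\big\langle e^{\tr(Z\varphi^*X\psi)+\tr(\psi^*\varphi Z^*)}\big\rangle\,dU
=\int\big\langle e^{\tr(\varphi^*X\varphi Z^*Z)}\big\rangle\,dU
=\int\frac{dU}{\prod_{j=1}^m\det(I-t_jX)},
\end{equation}
where the $t_j$ are now the eigenvalues of $Z^*Z$. By Lemma
\ref{jac}(b), this is (\ref{nX}).

To justify the changes in the order of integration, put
$|\varphi|^2=\tr\varphi^*\varphi$. The exponent in (\ref{e1}) is
bounded in modulus by $\|a\|\,|\varphi|^2+\|b\|\,|\psi|^2$. Since
$\|Z\|\le1$, the first exponent in (\ref{e2}) is bounded by
$\frac12(1+\|X\|)(|\varphi|^2+|\psi|^2)$. All these coefficients are
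less than one, so Fubini's theorem applies. \hfill$\Box$

\medskip

\emph{Remark.} Formula (\ref{e2}) was derived using only $m\le n$.
The argument therefore also gives the extension of (\ref{n}) to
$n/2<m\le n$ obtained in \cite{FK2}, in which $\nu_n$ is replaced by
the law of the eigenvalues of $Z^*Z$.

\end{document}
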